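\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\begin{document}
\title{A Counting Proof of the Limit Theorem\\ for Sums of $p$-Adic Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kochubei's description of the limit laws for
normalized sums of independent identically distributed $p$-adic random
variables. The L\'evy measure is read off from the tails of the limit law by
means of one elementary inequality, obtained by counting the summands outside
a ball. The argument does not require the summands to be symmetric.
\end{abstract}

\section{Introduction}

Limit laws for sums of small independent elements of a locally compact Abelian
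group are usually found by harmonic analysis, through accompanying laws and
the L\'evy--Khinchin formula (see [P], [BBP]). In the field $\Qp$ of $p$-adic
numbers every ball around zero is a subgroup, so small summands never add up
to anything large. This note shows that, for laws of stable type, that fact
can replace nearly all of the analysis.

Take independent identically distributed random variables $X_1,X_2,\ldots$ in
$\Qp$, non-zero numbers $B_n\in\Qp$ and increasing positive integers $k(n)$,
and put
\begin{equation}\label{sums}
S_n=\frac{X_1+\cdots+X_{k(n)}}{B_n}.
\end{equation}
The principal case is
\begin{equation}\label{ratios}
\rho_n=\frac{k(n)}{k(n+1)}\to\beta\in(0,1),\qquad
\gamma_n=\frac{B_n}{B_{n+1}}\to\gamma,\quad 0<|\gamma|_p\le p^{-1}.
\end{equation}
Kochubei [K, Theorem 1] proved that each L\'evy measure $\Phi$ with
$\Phi(M)=\beta\Phi(\gamma M)$ gives a weak limit of such sums, and that all
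limits arise in this way when the $X_i$ are symmetric. Semistable laws on
$p$-adic groups were studied earlier in [DS], [Sh]. Yasuda later characterized
semistable processes on local fields as limits of scaled sums [Y1] and treated
asymmetric laws [Y2]. Accordingly, our contribution is the proof, and we claim
no priority for the removal of symmetry. The comparison below is with [K]; we
have not had access to the proofs in [Sh], [Y1], [Y2].

The substantial half of the theorem is the second one. In [K] one first shows,
from a functional equation, that the limiting characteristic function has no
zeros. Symmetry then permits taking logarithms. Fourier inversion and
completeness of the vague topology produce $\Phi$, and two further Fourier
computations control its mass at infinity and establish its scaling.

We replace all these steps by one inequality (Lemma 1). If $\lambda$ is the
expected number of summands outside a ball $U$ around zero, then the
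probability that the sum falls in a union of other cosets of $U$ differs by at
most $\lambda^2$ from the expected number of summands falling there. A
dilation by $\gamma^{-j}$ multiplies these expected numbers asymptotically by
$\beta^j$, and the error by $\beta^{2j}$. This forces them to converge, and
expresses $\Phi$ through the limit law $G$:
\begin{equation}\label{formula}
\Phi(M)=\lim_{j\to\infty}\beta^{-j}G(\gamma^{-j}M).
\end{equation}
No logarithm, Fourier inversion or compactness theorem for measures is needed
for this half. Characteristic functions enter it only in the last step.

Several ingredients are borrowed. The principle of a single large summand is
classical for heavy tails on the line [F, VIII.8], and Lemma 1 is a version of
it of Bonferroni type. Proposition 1 uses L\'evy's observation that adding an
independent variable cannot increase concentration. Formula \eqref{formula} is
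an analogue of the small-time formula for a L\'evy measure [Sa, \S 8].
Building a law on a totally disconnected group from Poisson jumps is standard
(cf.\ [E]). From [K] we keep the measures \eqref{phin}, the choice of $B_n$
and $k(n)$ in the easy half, and the final limit \eqref{power}.

\section{Preliminaries}

We write $|x|$ for $|x|_p$, and for $r>0$ we put
$$
U_r=\{x\in\Qp:\ |x|\le r\},\qquad V_r=\{x\in\Qp:\ |x|>r\}.
$$
Each $U_r$ is a compact open subgroup, and its cosets are called balls. An
{\it $r$-set} is a union of cosets of $U_r$ contained in $V_r$. Such a set $M$
is open and closed, and $aM$ is an $|a|r$-set for $a\ne0$.

Let $\mathcal K$ be the ring of compact open subsets of $\Qp\setminus\{0\}$.
Call a set {\it admissible} if it belongs to $\mathcal K$ or is one of the
$V_r$. A {\it L\'evy measure} is a Borel measure on $\Qp\setminus\{0\}$ which
is finite on every $V_r$. The characteristic function of a probability measure
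$\mu$ is $\widehat\mu(t)=\int\chi(tx)\,\mu(dx)$, where $\chi$ is the standard
additive character of $\Qp$, with kernel $U_1$. We recall three simple facts.

\medskip
(a) {\it An admissible set $M$ is an $r$-set for some $r$, and $uM=M$ for all
$u$ close to $1$.} For $V_r$ it suffices that $|u|=1$. A set $M\in\mathcal K$
is a finite union of balls missing zero, hence an $r$-set for small $r$. If
$u$ is close to 1, multiplication by $u^{\pm1}$ moves each point of this
bounded set by at most $r$.

\medskip
(b) {\it A finitely additive function $\mathcal K\to[0,\infty)$ extends
uniquely to a Borel measure on $\Qp\setminus\{0\}$.} A compact set cannot be
partitioned into infinitely many non-empty open sets, so countable additivity
is automatic. Since $\mathcal K$ is a countable base of the topology,
Carath\'eodory's theorem gives the claim.

\medskip
(c) {\it If $\mu_n,\mu$ are probability measures and
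$\widehat\mu_n\to\widehat\mu$ pointwise, then $\mu_n\to\mu$ weakly.} This is
the usual continuity theorem. (For $r$ a power of $p$, the mass $\mu_n(a+U_r)$
is the Haar average of $\chi(-at)\widehat\mu_n(t)$ over $U_{1/r}$, so the
masses of balls converge. An open set $O$ is a countable disjoint union of
balls, so $\liminf\mu_n(O)\ge\mu(O)$.)

\begin{lem}
Let $Y_1,\ldots,Y_m$ be independent and identically distributed in $\Qp$, and
let $M$ be an $r$-set. Then
$$
\bigl|\Prob(Y_1+\cdots+Y_m\in M)-m\Prob(Y_1\in M)\bigr|
\le\bigl(m\Prob(Y_1\in V_r)\bigr)^2 .
$$
\end{lem}

{\it Proof.} Let $N$ be the number of $i$ with $Y_i\in V_r$, and compare
$$
\mathbf 1_M(Y_1+\cdots+Y_m)\qquad\mbox{and}\qquad
\mathbf 1_M(Y_1)+\cdots+\mathbf 1_M(Y_m).
$$
Deleting the $Y_i$ that lie in $U_r$ changes neither quantity, so the two are
equal if $N\le1$. If $N\ge2$, both lie in $[0,N]$. Thus they always differ by
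at most $N(N-1)$, and $\Ex\,N(N-1)=m(m-1)\Prob(Y_1\in V_r)^2$. $\Box$

\begin{lem}
Let $\Phi_n,\Phi$ be L\'evy measures with $\Phi_n(M)\to\Phi(M)$ for all
admissible $M$. Then $\Phi_n\to\Phi$ weakly on each $V_r$.
\end{lem}

{\it Proof.} Let $h$ be continuous on $V_r$ and bounded by 1, and let $R>r$.
On the compact set $V_r\setminus V_R$ it is a uniform limit of finite linear
combinations of indicators of balls, so its integrals over this set converge.
The integrals over $V_R$ differ by at most $\Phi_n(V_R)+\Phi(V_R)$. This tends
to $2\Phi(V_R)$, which is arbitrarily small for large $R$. $\Box$

\section{Tails of Normalized Sums}

Denote by $F_n$ the law of $S_n$, and define finite measures on
$\Qp\setminus\{0\}$ by
\begin{equation}\label{phin}
\Phi_n(M)=k(n)\,\Prob(X_1\in B_nM).
\end{equation}
Since $B_n=B_{n+1}\gamma_n$, they satisfy
\begin{equation}\label{step}
\Phi_n(M)=\rho_n\Phi_{n+1}(\gamma_nM).
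\end{equation}
Throughout this section $|B_n|\to\infty$ and $F_n$ converges weakly to a
probability measure $G$. In particular, $F_n(M)\to G(M)$ whenever $M$ is open
and closed. We apply Lemma 1 twice, first to a part of the sum and then to the
whole of it.

\begin{prop}
If $G(V_r)<1/4$, then $\Phi_n(V_r)\le1/2$ for all large $n$.
\end{prop}

{\it Proof.} The numbers $q_n=\Prob(|X_1|>r|B_n|)$ tend to zero. Suppose that
$\Phi_n(V_r)=k(n)q_n>1/2$ for infinitely many $n$, and consider only these
$n$. Put $m_n=\lfloor 1/(2q_n)\rfloor$, so that $m_n\le k(n)$ and
$m_nq_n\to1/2$. For $T_n=(X_1+\cdots+X_{m_n})/B_n$, Lemma 1 gives
$$
\bigl|\Prob(T_n\in V_r)-\tfrac12\bigr|\le\tfrac14+o(1).
$$
Hence both $\Prob(T_n\in V_r)$ and $\Prob(T_n\in U_r)$ are at most $3/4+o(1)$.
Every coset of $U_r$ either equals $U_r$ or lies in $V_r$. Conditioning on
$S_n-T_n$, which is independent of $T_n$, we get
$$
F_n(U_r)\le\sup_a\Prob(T_n\in a+U_r)\le\tfrac34+o(1).
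$$
This contradicts $G(U_r)>3/4$. $\Box$

\begin{prop}
Assume \eqref{ratios}. For every admissible $M$ the limit
$L(M)=\lim_n\Phi_n(M)$ exists and is finite. Moreover,
$$
L(M)=\beta L(\gamma M),\qquad
L(M)=\lim_{j\to\infty}\beta^{-j}G(\gamma^{-j}M).
$$
\end{prop}

{\it Proof.} Let $L^+(M),L^-(M)\in[0,\infty]$ be the upper and lower limits of
$\Phi_n(M)$. By (a), $\gamma_nM=\gamma M$ for large $n$. So \eqref{step} gives
$L^\pm(M)=\beta L^\pm(\gamma M)$ for all admissible $M$, and therefore
\begin{equation}\label{dilate}
L^\pm(\gamma^{-j}M)=\beta^jL^\pm(M),\qquad j\ge0.
\end{equation}

Fix an admissible $M$, choose $r$ so that it is an $r$-set, and put
$c=L^+(V_r)$. For large $j$ we have $G(\gamma^{-j}V_r)<1/4$, and then
$\beta^jc\le1/2$ by \eqref{dilate} and Proposition 1. Thus $c<\infty$.

For every $j\ge0$, Lemma 1 applied to the summands of $S_n$ gives
$$
\bigl|F_n(\gamma^{-j}M)-\Phi_n(\gamma^{-j}M)\bigr|\le\Phi_n(\gamma^{-j}V_r)^2 .
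$$
Let $n\to\infty$, use \eqref{dilate}, and divide by $\beta^j$:
$$
\beta^{-j}G(\gamma^{-j}M)-c^2\beta^j\le L^-(M)\le L^+(M)
\le\beta^{-j}G(\gamma^{-j}M)+c^2\beta^j .
$$
Since $c^2\beta^j\to0$, the proposition follows. $\Box$

\section{Distributions of Stable Type}

The following is Theorem 1 of [K], with symmetry no longer required in (ii).

\begin{teo}
Let $0<\beta<1$ and $\gamma\in\Qp$, $0<|\gamma|\le p^{-1}$.

(i) Suppose that a L\'evy measure $\Phi$ satisfies
\begin{equation}\label{scaling}
\Phi(M)=\beta\Phi(\gamma M),\qquad M\in\mathcal K.
\end{equation}
Then some sequence \eqref{sums} obeying \eqref{ratios} converges weakly to a
law with the characteristic function
\begin{equation}\label{levy}
g(t)=e^{\psi(t)},\qquad
\psi(t)=\int_{\Qp\setminus\{0\}}(\chi(ty)-1)\,\Phi(dy).
\end{equation}

(ii) Suppose that a sequence \eqref{sums} obeying \eqref{ratios} converges
weakly to a law $G$. Then $\widehat G$ has the form \eqref{levy}, with a
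L\'evy measure $\Phi$ which satisfies \eqref{scaling} and is given on
admissible sets by \eqref{formula}. If the $X_i$ are symmetric, so is $\Phi$.
\end{teo}

{\it Proof.} (i) Partition $\Qp\setminus\{0\}$ into $E_0=V_1$ and the spheres
$E_j=\{|x|=p^{1-j}\}$, $j\ge1$. Take independent variables $Z_j$, where $Z_j$
is the sum of a Poisson number, with mean $\Phi(E_j)$, of independent points
of $E_j$ distributed proportionally to $\Phi$. Then
$$
\Ex\,\chi(tZ_j)=\exp\int_{E_j}(\chi(ty)-1)\,\Phi(dy).
$$
As $|Z_j|\le p^{1-j}$ for $j\ge1$, the series $X=\sum Z_j$ converges, and for
a given $t$ only finitely many of its terms affect $\chi(tX)$. So $X$ has the
characteristic function $g$.

By the uniqueness in (b), \eqref{scaling} holds for all Borel sets, whence
$\psi(\gamma t)=\beta\psi(t)$. Let the $X_i$ be independent copies of $X$, and
take $B_n=\gamma^{-n}$, $k(n)=\lfloor\beta^{-n}\rfloor$, omitting finitely
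many $n$ to make $k(n)$ strictly increasing. Then \eqref{ratios} holds and
$$
\widehat F_n(t)=\exp\bigl(\lfloor\beta^{-n}\rfloor\beta^n\psi(t)\bigr)\to g(t).
$$
Weak convergence follows from (c).

(ii) Condition \eqref{ratios} implies $|B_n|\to\infty$, so Proposition 2
applies. The limit $L$ is finitely additive on $\mathcal K$, and by (b) it
defines a Borel measure $\Phi$, which satisfies \eqref{scaling}. If the $X_i$
are symmetric, so are all the $\Phi_n$, and hence so is $\Phi$. The sets
$V_r\setminus\gamma^{-j}V_r\in\mathcal K$ increase to $V_r$, so
$$
\Phi(V_r)=\lim_{j\to\infty}(1-\beta^j)L(V_r)=L(V_r)<\infty.
$$
Thus $\Phi$ is a L\'evy measure equal to $L$ on all admissible sets. This
gives \eqref{formula}, and by Lemma 2, $\Phi_n\to\Phi$ weakly on each $V_r$.
For fixed $t$ the function $\chi(ty)-1$ vanishes near $y=0$, and
$k(n)\to\infty$. Therefore
\begin{equation}\label{power}
\widehat F_n(t)=\Bigl(1+\frac1{k(n)}\int(\chi(ty)-1)\,\Phi_n(dy)\Bigr)^{k(n)}
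\longrightarrow e^{\psi(t)},
\end{equation}
that is, $\widehat G=e^\psi$. $\Box$

\medskip
The same argument yields the convergence criterion of [K, Theorem 2], again
without symmetry.

\begin{teo}
The sums \eqref{sums} converge weakly if there is a L\'evy measure $\Phi$ such
that $\Phi_n\to\Phi$ weakly on each $V_r$. Under \eqref{ratios} the converse
is also true.
\end{teo}

{\it Proof.} The hypothesis gives \eqref{power}. The construction of $X$ above
did not use \eqref{scaling}, so $e^\psi$ is a characteristic function and (c)
applies. The converse was obtained just before \eqref{power}. $\Box$

\medskip
{\it Example.} Let $\Prob(X_1=p^{-m})=(1-\beta)\beta^m$ for $m\ge0$, and take
$B_n=p^{-n}$, $k(n)=\lfloor\beta^{-n}\rfloor$, so that $\gamma=p$. Then
$\Phi_n$ is $k(n)\beta^n$ times the restriction to $\{|x|\ge p^{-n}\}$ of
$$
\Phi=(1-\beta)\sum_{m\in\mathbb Z}\beta^m\delta_{p^{-m}} .
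$$
By Theorem 2 the sums converge. Since $\Phi$ is not symmetric,
\eqref{formula} shows that the limit law is not symmetric either.

\section{Degenerate Limits}

The criterion in [K] is stated for all $\beta\ne0$, with $\gamma=0$ allowed.
The next proposition extends the converse in Theorem 2 to these remaining
cases, where $\Phi=0$. It is not needed for Theorem 1.

\begin{prop}
Suppose that $F_n\to G$ weakly, $\rho_n\to\beta\in(0,1]$ and
$\gamma_n\to\gamma$, $|\gamma|\le p^{-1}$. If $\beta=1$ or $\gamma=0$, then
$\Phi_n(V_r)\to0$ for every $r$, and $G=\delta_0$.
\end{prop}

{\it Proof.} For large $n$ we have $|\gamma_n|\le p^{-1}$, so
$|B_n|\to\infty$. Put $\Lambda(r)=\limsup_n\Phi_n(V_r)$. If $G(V_R)<1/4$, then
Lemma 1 and Proposition 1 give, for large $n$,
$$
F_n(V_R)\ge\Phi_n(V_R)-\Phi_n(V_R)^2\ge\tfrac12\Phi_n(V_R).
$$
Hence $\Lambda(R)\le2G(V_R)\to0$ as $R\to\infty$.

By \eqref{step}, $\beta\Lambda(r)\le\Lambda(R)$ whenever $|\gamma_n|R\le r$
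for all large $n$. If $\gamma=0$, every $R$ has this property. If $\beta=1$,
we take $R=pr$ and iterate, obtaining $\Lambda(r)\le\Lambda(p^jr)$ for all
$j\ge0$. In both cases $\Lambda(r)=0$. Finally, $S_n$ can leave $U_r$ only if
one of its summands does, so $F_n(V_r)\le\Phi_n(V_r)\to0$. $\Box$

\end{document}
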